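\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Ga}{\mathbf{G_a}}
\newcommand{\Gm}{\mathbf{G_m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\DeclareMathOperator{\Ru}{R_u}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
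\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Classification and sharp bounds for Zariski closures of reductive linear differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zariski closure of a linear differential algebraic group (LDAG) depends on the faithful representation in which it is taken. Minchenko and Ovchinnikov showed that, for a reductive LDAG, the faithful representations of minimal dimension are completely reducible and give isomorphic closures. We treat faithful representations of every dimension. We classify up to isomorphism all Zariski closures of a given reductive LDAG, connected or not. We then show that, if the dimension exceeds the minimum by $\delta$, the representation has Loewy length at most $\delta+1$, and the nilpotency class $c$ of the unipotent radical of the closure satisfies $c+2\lfloor c/2\rfloor\Le\delta$. Both bounds are sharp and hold over every differential field of characteristic zero. For simple groups of each Lie type, we find the exact dimension in which a given class first appears.
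\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper is concerned with the algebraic groups that contain a given linear differential algebraic group (LDAG) as a Zariski dense subgroup. The theory of LDAGs goes back to Cassidy \cite{Cassidy,CassidyClassification}. Such a group $G$ is reductive if it has no non-trivial normal unipotent differential algebraic subgroup. Its representations may still fail to be completely reducible, and its Zariski closures may fail to be reductive. Minchenko and Ovchinnikov \cite[Theorem~4.7]{MO} showed that neither failure occurs in a faithful representation of the minimal dimension $\mu(G)$, and that all such representations give the same closure $H$.

Our main result, Theorem~\ref{main}, removes the restriction on the dimension. First, it lists all Zariski closures of $G$. They are the groups
$$
H\ltimes\exp\Big(E\oplus\bigoplus_i\fh_i\otimes\fm_i\Big),
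$$
where the $\fh_i$ are the minimal $H$-stable semisimple ideals of $\Lie H$, the $\fm_i$ are the maximal ideals of finite-dimensional local algebras, and $E$ is a representation of $H/H^\circ$. We determine which of these data occur for a given $G$ and when two of them give isomorphic groups (see Theorem~\ref{classification}). Second, if $V$ is a faithful representation, $\ell$ is its Loewy length, and $c$ is the nilpotency class of the unipotent radical of the closure, then
$$
\ell-1\Le\dim V-\mu(G)\quad\text{and}\quad c+2\lfloor c/2\rfloor\Le\dim V-\mu(G).
$$
The theorem of \cite{MO} is the case $\dim V=\mu(G)$. Equality occurs for every $\ell$ and for every $c$ (see Examples~\ref{ex:Gm} and~\ref{ex:PGL2}). As applications, we compute the least dimension for each $c$ for simple groups of every Lie type (Theorem~\ref{thm:simple}) and extend the second inequality to all LDAGs (Theorem~\ref{thm:general}).

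The closest later results are in \cite{MOSL2,MOS}. For one derivation, \cite{MOSL2} describes the representations of tori and the extensions of two irreducible representations of $\SL_2$. In \cite[Theorem~4.5]{MOS}, Minchenko, Ovchinnikov, and Singer identify the socle filtration of a representation of a semisimple LDAG with its filtration by the order of derivatives. This bounds the order by $\ell-1$, and so by $\dim V-1$. Bounds of this kind are used in \cite{MOS} to compute reductive Galois groups of linear differential equations with parameters (see also \cite{CS,HMO}). Our results lower the bound in terms of the dimension to $(\dim V-\mu(G)+1)/2$ (see Corollary~\ref{cor:order}).

Several ideas that we use come from earlier work. Jet groups are a standard tool for LDAGs; see Buium \cite{Buium}. Groups of points over finite-dimensional algebras appear as Zariski closures in the work of Borel and Tits on abstract homomorphisms \cite[8.18, 8.19]{BT}. For a simple LDAG of rank at least two, the general shape of the closures can be deduced from Cassidy's classification and a theorem of I.~Rapinchuk \cite{Rapinchuk}. We give a direct argument, which also covers rank one, central tori, and disconnected groups. The use of kernels of subquotients as commuting normal subgroups is taken from the proof of \cite[Theorem~4.7]{MO}. We develop it into a notion of support and obtain the inequalities by counting supports along the radical filtration.

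Section~\ref{Basics} fixes the notation and states the results that we quote. In Section~\ref{sec:class}, we compute the jet groups of a reductive LDAG and classify its closures. Section~\ref{sec:main} contains the main result, the examples showing that it is sharp, and the application to simple groups. Non-reductive groups are discussed in Section~\ref{sec:general}.

\section{Basic definitions}\label{Basics}
Let $\K$ be a field of characteristic zero with commuting derivations $\partial_1,\ldots,\partial_m$, $m\Ge1$. Let $\U\supset\K$ be a differentially closed field and $C$ its field of constants. Both $\U$ and $C$ are algebraically closed. Vector spaces and linear algebraic groups (LAGs) are taken over $\U$, and we say explicitly when they are defined over $\K$ or $C$. Groups, including reductive ones, need not be connected.

\begin{definition}[\cite{Cassidy}]
A \emph{LDAG} is a subgroup $G\subset\GL_n(\U)$ given by differential polynomial equations. A \emph{representation} of $G$ is a homomorphism $\rho\colon G\to\GL(V)$, $\dim V<\infty$, such that the entries of $\rho(g)$ are differential polynomials in the entries of $g$ and $1/\det g$.
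\end{definition}

The image of a representation is a LDAG, and a faithful representation is an isomorphism onto its image \cite[Propositions~7 and~8]{Cassidy}. We write $\overline G$ for the Zariski closure and $G^\circ$ for the identity component of $G$. If $G$ is defined over $\K$, so is $\overline G$. The \emph{unipotent radical} $\Ru(G)$ is the largest normal unipotent differential algebraic subgroup of $G$. By the proof of \cite[Theorem~3.10]{MO},
\begin{equation}\label{eq:Ru}
\Ru(G)=G\cap\Ru\big(\overline G\big).
\end{equation}
The group $G$ is \emph{reductive} if $\Ru(G)=\{e\}$. We will need the following two theorems.

\begin{theorem}[{\cite[Theorem~3.3]{MO}}]\label{extension}
Every completely reducible representation of a LDAG $G\subset\GL_n(\U)$ is the restriction of an algebraic representation of $\overline G$. If the former is faithful and $\overline G$ is reductive, then the latter is faithful.
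\end{theorem}

\begin{theorem}[{\cite{Mostow}, \cite[Theorem~VIII.4.3]{Hochschild}}]\label{Levi}
Every LAG $L$ has a \emph{Levi subgroup}, that is, a reductive subgroup $H$ with $L=H\ltimes\Ru(L)$. Any two Levi subgroups are conjugate under $\Ru(L)$.
\end{theorem}

By~\eqref{eq:Ru}, a reductive LDAG $G$ embeds as a Zariski dense subgroup into the reductive LAG $H=\overline G/\Ru(\overline G)$. By Theorem~\ref{extension}, any two dense embeddings of $G$ into reductive LAGs are isomorphic. We call $H$ the \emph{reductive hull} of $G$.

\begin{definition}
For a LDAG $G$ defined over $\K$, let $\mu(G)$ be the least dimension of a representation defined over $\K$ whose kernel is $\Ru(G)$. For reductive $G$, this is the least dimension of a faithful representation over $\K$.
\end{definition}

The \emph{Loewy length} of a representation $\rho\colon G\to\GL(V)$ is the least length of a filtration of $V$ by submodules with completely reducible quotients. The groups $G$ and $L=\overline{\rho(G)}$ have the same invariant subspaces. Hence, the Loewy length is the least $\ell$ such that $\fn^\ell V=0$, where $\fn=\Lie\Ru(L)$. Here and below, for a subspace $\fb\subset\mathfrak{gl}(V)$, we write $\fb^k$ for the span of all products of $k$ elements of $\fb$. The \emph{class} of a unipotent group is its nilpotency class, which is $0$ for the trivial group.

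\section{Jet groups and the classification of Zariski closures}\label{sec:class}
In this section, $G$ is a reductive LDAG, regarded as a subgroup of its reductive hull $H$.

\subsection{The groups $H[A,E]$}
Write
$$
\fh=\Lie H=\fz\oplus\fh_1\oplus\ldots\oplus\fh_r,
$$
where $\fz$ is the center and the $\fh_i$ are the minimal non-zero $H$-stable ideals of $[\fh,\fh]$. The $H$-modules $\fh_i$ are irreducible, pairwise non-isomorphic, and do not occur in $\fz$.

\begin{definition}
Let $A=(A_1,\ldots,A_r)$ be finite-dimensional commutative local $\U$-algebras with maximal ideals $\fm_1,\ldots,\fm_r$, and let $E$ be a finite-dimensional $H/H^\circ$-module. Consider the direct sum of Lie algebras
\begin{equation}\label{eq:n}
\fn(A,E)=E\oplus\bigoplus_{i=1}^r\fh_i\otimes\fm_i,
\end{equation}
in which $E$ is commutative and $[x\otimes a,y\otimes b]=[x,y]\otimes ab$. It is nilpotent, and $H$ acts on it. We set
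$$
H[A,E]=H\ltimes\exp\fn(A,E),
$$
where $\exp\fn(A,E)$ is the unipotent LAG with Lie algebra $\fn(A,E)$.
\end{definition}

If $H$ is connected and simple, then $H[A,0]$ is the group of points $H(A)$, viewed as a LAG over $\U$.

Two invariants of $G$ will decide which pairs $(A,E)$ occur. Let $\pi_i\colon H\to\GL(\fh_i)$ be the adjoint action, and let $d_i$ be the differential type of $\pi_i(G)$, that is, the degree of its Kolchin polynomial \cite[Chapter~II]{Kol}. For example, $d_i=m$ if $G=H(\U)$, and $d_i=0$ if $G=H(C)$. The second invariant is the $\U$-vector space $\Hom(G^\circ,\Ga)$ of differential homomorphisms. It is a module over $G/G^\circ$, and we will see that $G/G^\circ=H/H^\circ$.

\begin{definition}
The pair $(A,E)$ is \emph{admissible} for $G$ if $\dim\fm_i/\fm_i^2\Le d_i$ for all $i$ and the module $E^*$ embeds into $\Hom(G^\circ,\Ga)$.
\end{definition}

\subsection{Jet groups}
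The following fact is well known. We recall its proof because $H$ may be disconnected.

\begin{lemma}
The LAG $H$ is isomorphic to a subgroup of some $\GL_n$ defined over $C$.
\end{lemma}
\begin{proof}
Fix a pinning of $H^\circ$ and the corresponding split $C$-structure. The stabilizer of the pinning in $H$ meets every component of $H$ and intersects $H^\circ$ in its center. By \cite[Lemme~5.11]{BS}, it contains a finite subgroup $F$ meeting all its components. The group $F$ acts on $H^\circ$ by pinned automorphisms, which are defined over $C$. The elements of $F\cap H^\circ$ are central in $H^\circ$ and of finite order, so they are $C$-points. Thus, $H$ is the quotient of the $C$-group $H^\circ\rtimes F$ by a finite group of $C$-points.
\end{proof}

We fix such an embedding $H\subset\GL_n$. Let $P=\U[[t_1,\ldots,t_m]]$, let $\fp$ be its maximal ideal, and set $P_s=P/\fp^{s+1}$. The group $H(P_s)$ is a LAG with Lie algebra $\fh\otimes P_s$. It is the semidirect product of $H$ and the unipotent group $U_s=\ker(H(P_s)\to H)$. The Taylor map
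$$
\tau_s\colon\U\to P_s,\quad a\mapsto\sum_{|\alpha|\Le s}\partial^\alpha(a)\,\frac{t^\alpha}{\alpha!},
$$
is a homomorphism of $C$-algebras, so it induces a homomorphism $\tau_s\colon G\to H(P_s)$. Let $G_s$ be the Zariski closure of $\tau_s(G)$. Then $G_0=H$, and the projections $G_{s+1}\to G_s$ are surjective. The regular functions on $G_s$ are precisely the differential polynomial functions of order at most $s$ on $G$.

\begin{lemma}\label{lem:conj}
There is $u\in H(P)$ whose images $u_s\in H(P_s)$ lie in $U_s$ and satisfy $H\subset u_sG_su_s^{-1}$ for all $s\Ge0$.
\end{lemma}
\begin{proof}
Set $u_0=e$ and suppose that $u_s$ has been found. Since $H$ is smooth, $u_s$ lifts to some $v\in U_{s+1}$. Let $Q$ be the kernel of $H(P_{s+1})\to H(P_s)$. The preimage of $H\subset H(P_s)$ is $H\ltimes Q$. The group $vG_{s+1}v^{-1}\cap(H\ltimes Q)$ maps onto $H$ with unipotent kernel, so any of its Levi subgroups is a Levi subgroup of $H\ltimes Q$. By Theorem~\ref{Levi}, some $w\in Q$ conjugates it to $H$. We take $u_{s+1}=wv$, which is again a lift of $u_s$.
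\end{proof}

Set $L_s=u_sG_su_s^{-1}$ and
$$
\sigma_s\colon G\to L_s,\quad g\mapsto u_s\tau_s(g)u_s^{-1}.
$$
The image of $\sigma_s$ is dense, and the composition of $\sigma_s$ with the projection $L_s\to H$ is the inclusion of $G$. Every representation of $G$ is, for large $s$, the composition of $\sigma_s$ and an algebraic representation of $L_s$.

The component $L_s^\circ$ is the preimage of $H^\circ$, so $\sigma_s(G\cap H^\circ)$ is dense in it. The coordinate ring of $G\cap H^\circ$ is therefore the domain $\bigcup_s\U[L_s^\circ]$. Hence, $G\cap H^\circ=G^\circ$ and $G/G^\circ=H/H^\circ$.

\begin{proposition}\label{jets}
There are $H$-submodules $E_s\subset\fz\otimes\fp/\fp^{s+1}$ and isomorphisms
$$
L_s\cong H\big[(R_{1,s},\ldots,R_{r,s}),E_s\big],\qquad R_{i,s}=\U[[z_1,\ldots,z_{d_i}]]\big/(z_1,\ldots,z_{d_i})^{s+1},
$$
that are the identity on $H$ and are compatible with the projections $L_{s+1}\to L_s$. Moreover, $\Hom(G^\circ,\Ga)=\bigcup_sE_s^*$.
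\end{proposition}
\begin{proof}
By Lemma~\ref{lem:conj}, $L_s=H\ltimes(L_s\cap U_s)$, and $\Lie L_s$ is an $H$-submodule of $\fh\otimes P_s$ containing $\fh$. By Schur's lemma,
$$
\Lie L_s=\fz\oplus E_s\oplus\bigoplus_{i=1}^r\fh_i\otimes R_{i,s}
$$
for a submodule $E_s\subset\fz\otimes\fp/\fp^{s+1}$ and subspaces $R_{i,s}\subset P_s$ containing $1$. Since $[\fh_i,\fh_i]=\fh_i$, these subspaces are subalgebras. Thus, $L_s=H[(R_{i,s})_i,E_s]$. The maps $R_{i,s+1}\to R_{i,s}$ and $E_{s+1}\to E_s$ are surjective. An algebraic homomorphism $L_s^\circ\to\Ga$ vanishes on $H^\circ$, and its differential vanishes on the perfect Lie algebras $\fh_i\otimes R_{i,s}$. As $E_s$ is a direct factor of $L_s^\circ$, such homomorphisms form the space $E_s^*$. This proves the last statement.

It remains to compute the $\fp$-adically closed subalgebra $R_i=\varprojlim R_{i,s}$ of $P$. Let $\partial_k$ act on the coefficients of power series and set
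$$
\nabla_k=\partial_k-\partial/\partial t_k,\quad 1\Le k\Le m.
$$
We will first show that $\fg=\varprojlim\Lie G_s\subset\mathfrak{gl}_n(P)$ is stable under $\nabla_k$. For a homogeneous linear differential polynomial $\lambda$ in the entries of a matrix $y$ and for $\xi=\sum\xi_\alpha t^\alpha/\alpha!\in\mathfrak{gl}_n(P)$, let $\lambda(\xi)$ be the result of substituting $\xi_\alpha$ for $\partial^\alpha y$. The Leibniz rule gives
\begin{equation}\label{eq:nabla}
\lambda(\nabla_k\xi)=\partial_k(\lambda(\xi))-(\partial_k\lambda)(\xi).
\end{equation}
By the definition of the tangent space, $\xi\in\fg$ if and only if $\lambda(\xi)=0$ whenever $\lambda$ is the linear part of $f(e+y)$ for a differential polynomial $f$ vanishing on $G$. The set of these $\lambda$ is stable under $\partial_k$. So, \eqref{eq:nabla} implies $\nabla_k\fg\subset\fg$.

It follows that $\fl=u\fg u^{-1}=\varprojlim\Lie L_s$ is stable under
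$$
\xi\mapsto\nabla_k\xi-[b_k,\xi],\quad b_k=(\nabla_ku)u^{-1}.
$$
The trace form of $\mathfrak{gl}_n$ is non-degenerate on $\fh_i$, and $\fh_i$ is orthogonal to the other summands of $\fh$. Choose $x\in\fh_i$ with $\tr(x^2)=1$. Then $\tr(x\xi)\in R_i$ for all $\xi\in\fl$. Moreover, $\tr(x\,\partial_kx)=0$ and $\tr(x[b_k,x])=0$. For $a\in R_i$, we have $ax\in\fl$ and, therefore,
$$
\nabla_ka=\tr\big(x\,(\nabla_k(ax)-[b_k,ax])\big)\in R_i.
$$

Let $B_p$ be the space of terms of degree $p$ of the elements of $R_i\cap\fp^p$. Then $B=\bigoplus_pB_p$ is a graded subalgebra of $\U[t_1,\ldots,t_m]$. Since $\nabla_kR_i\subset R_i$, it is stable under all $\partial/\partial t_k$. This property survives a linear change of variables, after which $B_1$ is spanned by $t_1,\ldots,t_d$ for some $d$. If an element of $B_p$ involved $t_k$ with $k>d$, one of its partial derivatives of order $p-1$ would be an element of $B_1$ involving $t_k$. Hence, $B=\U[t_1,\ldots,t_d]$. Choose $z_j\in R_i$ with $z_j\equiv t_j\pmod{\fp^2}$, $1\Le j\Le d$. As $R_i$ is closed, successive approximation gives
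$$
R_i=\U[[z_1,\ldots,z_d]]\quad\text{and}\quad R_i\cap\fp^{s+1}=(z_1,\ldots,z_d)^{s+1}.
$$

Finally, $\pi_i$ is defined over $C$, so it commutes with $\tau_s$. The Zariski closure of $\tau_s(\pi_i(G))$ is therefore conjugate to $\pi_i(L_s)$ and has dimension
$$
\dim(\fh_i\otimes R_{i,s})=\dim\fh_i\cdot\binom{s+d}{d}.
$$
This is the Kolchin polynomial of $\pi_i(G)$. Thus, $d=d_i$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{classification}
Let $G$ be a reductive LDAG with reductive hull $H$.
\begin{enumerate}
\item\label{class1} A LAG $L$ contains a Zariski dense differential algebraic subgroup isomorphic to $G$ if and only if $L\cong H[A,E]$ for a pair $(A,E)$ admissible for $G$.
\item\label{class2} We have $H[A,E]\cong H[A',E']$ if and only if there is an automorphism $\varphi$ of $H$ such that $E\cong\varphi^*E'$ and $A_i\cong A'_j$ whenever $d\varphi(\fh_i)=\fh_j$.
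\item\label{class3} If $(A,E)$ is admissible, then every irreducible $H$-submodule of $\fn(A,E)$ is isomorphic to a submodule of $\fh$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{jets}, a pair $(A,E)$ is admissible if and only if, for large $s$, each $A_i$ is a quotient of $R_{i,s}$ and $E$ is a quotient of $E_s$. Since $E_s\subset\fz\otimes P_s$, this gives statement~\eqref{class3}. It also gives, for an admissible pair, a surjection $L_s\to H[A,E]$ commuting with the projections to $H$. Its composition with $\sigma_s$ is injective and has dense image.

Conversely, let $\rho\colon G\to L\subset\GL(V)$ be faithful with dense image. Then $\rho=\psi\sigma_s$ for some $s$ and some surjective algebraic homomorphism $\psi\colon L_s\to L$. Let $V'$ be the direct sum of the composition factors of $V$. The kernel of $G$ on $V'$ is normal and unipotent, hence trivial. The group $L_s$ acts on $V'$ through $H$, and $H$ acts faithfully by Theorem~\ref{extension}. So, $\ker\psi\subset\Ru(L_s)$, and $\ker\psi$ is the exponential of an $H$-stable ideal of $\Lie\Ru(L_s)$. By Schur's lemma, this ideal has the form
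$$
E''\oplus\bigoplus_i\fh_i\otimes I_i,
$$
where $E''\subset E_s$ is a submodule and $I_i\subset R_{i,s}$ is a proper ideal. Thus, $L\cong H[(R_{i,s}/I_i)_i,E_s/E'']$, which proves statement~\eqref{class1}.

The condition in statement~\eqref{class2} is sufficient, because $\varphi$, $d\varphi$, and the given isomorphisms combine into an isomorphism of the groups. Suppose that the groups are isomorphic. By Theorem~\ref{Levi}, some isomorphism restricts to an automorphism $\varphi$ of $H$. Twisting $(A',E')$ by $\varphi$, we may assume that $\varphi=\id$. We obtain an $H$-equivariant isomorphism of Lie algebras $\fn(A,E)\to\fn(A',E')$. By Schur's lemma, it maps $E$ onto $E'$ and acts on $\fh_i\otimes\fm_i$ as $\id\otimes f_i$ for a linear bijection $f_i\colon\fm_i\to\fm_i'$. Comparing brackets, we see that $f_i(ab)=f_i(a)f_i(b)$. Hence, $A_i\cong A_i'$.
\end{proof}

\begin{corollary}
The faithful representations of $G$ of each fixed dimension give only finitely many Zariski closures up to isomorphism if and only if $d_i\Le1$ for all $i$.
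\end{corollary}
\begin{proof}
If all $d_i\Le1$, each $A_i$ in an admissible pair is determined by its dimension, and the finite group $H/H^\circ$ has finitely many modules of each dimension. Since $\dim H[A,E]\Le(\dim V)^2$ for a closure in $\GL(V)$, finiteness follows.

If $d_i\Ge2$, take $A_i=\U[z_1,z_2]/\big((f)+(z_1,z_2)^5\big)$ for a non-zero binary quartic $f$, and $A_j=\U$ for $j\ne i$. Then $\dim A_i=14$ and $H[A,0]\subset H(A_i)\subset\GL_{14n}$. The algebra $A_i$ determines $f$ up to a scalar and a linear substitution, and there are infinitely many such classes of quartics.
\end{proof}

\begin{remark}
Proposition~\ref{jets} reduces the representations of $G$ to algebraic representations of the groups $L_s$. For semisimple $H$, these are modules over truncated current Lie algebras. Extensions of irreducible modules over current algebras were computed by Kodera \cite{Kodera}, whose work is cited in a related context in \cite{MOS}.
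\end{remark}

\section{Main result}\label{sec:main}
We now relate the Zariski closure to the dimension of the representation.

\subsection{Preparation}\label{sec:prep}
In this subsection, $G\subset\GL(V)$, $V\ne0$, is an arbitrary LDAG, and both $G$ and $V$ are defined over $\K$. Set $L=\overline G$, $N=\Ru(L)$, and $\fn=\Lie N$. Let $\ell$ be the Loewy length of $V$ and
$$
V_k=\fn^kV/\fn^{k+1}V,\quad 0\Le k\Le\ell-1.
$$
The group $L/N$ and its modules $V_k$ are defined over $\K$. Fix a Levi subgroup $H\subset L$ and identify it with $L/N$. Choosing $H$-stable complements, we also identify the $H$-modules $V$ and $\bigoplus_kV_k$. We say that the elements of $V_k$ have \emph{degree} $k$. Then $\fn$ maps $V_k$ into the sum of the $V_{k'}$ with $k'>k$.

Decompose each $V_k$ into submodules that are defined and irreducible over $\K$. These are the composition factors of $V$ over $\K$. Among them, choose a family $W_1,\ldots,W_q$, minimal under inclusion, such that $H$ acts faithfully on
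$$
W=W_1\oplus\ldots\oplus W_q.
$$
Let $W'$ be the sum of the remaining factors. The kernel of $G$ on $W$ is $G\cap N=\Ru(G)$. Hence,
\begin{equation}\label{eq:excess}
\dim W'\Le\dim V-\mu(G).
\end{equation}
Let $K_j$ be the kernel of $H$ on $\bigoplus_{i\ne j}W_i$. The subgroups $K_j$ are normal, non-trivial, and defined over $\K$, and $K_i\cap K_j=\{e\}$ for $i\ne j$. On an irreducible $H$-module, $K_j$ acts either trivially or without non-zero fixed vectors.

\begin{definition}
The \emph{support} of an irreducible $H$-module is the set of all $j$ such that $K_j$ acts on it non-trivially. For an $H$-module $M$ and $I\subset\{1,\ldots,q\}$, let $M(I)$ be the sum of the irreducible submodules with support $I$. The non-zero vectors and subspaces of $M(I)$ are also said to have support $I$.
\end{definition}

We have $M=\bigoplus_IM(I)$. Let $p_j$ be the projector onto $\bigoplus_{I\ni j}M(I)$ along $M^{K_j}$. These projectors commute with each other, and $p_j$ commutes with every $K_j$-endomorphism of $M$.

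\begin{lemma}\label{lem:support} We have:
\begin{enumerate}
\item\label{supp1} Each composition factor of $V$ over $\K$ has a single support, and the support of $W_j$ is $\{j\}$.
\item\label{supp2} The support of an irreducible submodule of $\fh=\Lie H$ has at most one element.
\end{enumerate}
\end{lemma}
\begin{proof}
The $K_j$-fixed vectors of a composition factor form a submodule defined over $\K$, which is either zero or the whole factor. The group $K_j$ acts faithfully on $W_j$ and trivially on $W_i$ for $i\ne j$. This proves statement~\eqref{supp1}.

If $j$ lies in the support of an irreducible submodule $M\subset\fh$, then $M$ is spanned by the vectors $\Ad(g)x-x$, $g\in K_j$, $x\in M$. As $K_j$ acts trivially on $\Lie(H/K_j)$, we obtain $M\subset\Lie K_j$. It remains to note that $\Lie K_i\cap\Lie K_j=\Lie(K_i\cap K_j)=0$ for $i\ne j$.
\end{proof}

Suppose that $V$ is decomposed into a direct sum of subspaces and $\fb\subset\mathfrak{gl}(V)$ is a subspace. A \emph{$\fb$-chain} is a sequence of summands $Y_0,\ldots,Y_c$ such that the projection of $\fb Y_{k-1}$ to $Y_k$ is non-zero for $1\Le k\Le c$.

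\begin{lemma}\label{lem:cycle}
Let $\fs\subset\mathfrak{gl}(V)$ be a simple Lie algebra, and fix a decomposition of $V$ into irreducible $\fs$-modules. Suppose that each non-trivial summand has dimension at least $\nu$, where $2\nu\Le\dim\fs+1$. Let $c\Ge1$, and let $\fb\subset\mathfrak{gl}(V)$ be an $\fs$-submodule isomorphic to $\fs$ such that $\fb^c$ also contains a submodule isomorphic to $\fs$. Then there is a $\fb$-chain $Y_0,\ldots,Y_c$ with
$$
\dim Y_{k-1}+\dim Y_k\Ge2\nu\quad\text{for all }k\in\mathbb Z/(c+1)\mathbb Z.
$$
\end{lemma}
\begin{proof}
Let $\fb'\subset\fb^c$ be isomorphic to $\fs$. Choose summands $Y_0$ and $Y_c$ such that $\fb'Y_0$ has a non-zero projection to $Y_c$. The same is then true for some product of $c$ elements of $\fb$. Inserting the projectors onto the summands between the factors, we obtain a $\fb$-chain from $Y_0$ to $Y_c$.

If $(Y,Y')$ is $(Y_0,Y_c)$ or one of the pairs $(Y_{k-1},Y_k)$, $1\Le k\Le c$, then $\Hom_\fs(\fs\otimes Y,Y')\ne0$. So, if one of $Y$ and $Y'$ is trivial, the other is isomorphic to $\fs\cong\fs^*$, and their dimensions add up to $\dim\fs+1$. Otherwise, both dimensions are at least $\nu$.
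\end{proof}

\begin{lemma}\label{lem:class}
The class $c$ of $N\big/\overline{\Ru(G)}$ satisfies $c+2\lfloor c/2\rfloor\Le\dim W'$.
\end{lemma}
\begin{proof}
The group $M=\overline{\Ru(G)}$ is normal in $L$ and lies in $N$. Set $\fr=\Lie M$. By~\eqref{eq:Ru}, the image of $G$ in $L/M$ is a dense reductive LDAG, and its reductive hull is $L/N$. By Theorems~\ref{classification} and~\ref{Levi}, there is an $H$-equivariant isomorphism
$$
\fn/\fr\cong\fn(A,E)
$$
for an admissible pair $(A,E)$. We may assume that $c\Ge1$. Then $\fh\ne0$ by Theorem~\ref{classification}\eqref{class3}, so $q\Ge1$.

Decompose every composition factor into irreducible $H$-modules over $\U$, and consider this decomposition of $V$ or any refinement of it. Each summand has a degree and a support, and lies in $W'$ or in one of the $W_i$. We claim the following.
\begin{itemize}
\item[$(*)$] Let $\fb$ lie in an irreducible $H$-submodule of $\fn$ that is not contained in $\fr$. Then the members of a $\fb$-chain are distinct, and at most one of them lies in $W$.
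\end{itemize}
Indeed, the degrees increase strictly along the chain. So, the members are distinct, and no two of them lie in the same $W_i$. By Theorem~\ref{classification}\eqref{class3} and Lemma~\ref{lem:support}\eqref{supp2}, there is $j$ such that the elements of $\fb$ commute with $K_i$, and hence with $p_i$, for all $i\ne j$. The supports of the members therefore agree outside $j$. Two distinct one-element sets cannot agree outside $j$, so $(*)$ follows from Lemma~\ref{lem:support}\eqref{supp1}.

If $c=1$, let $\fb$ be any irreducible $H$-submodule of $\fn$ not contained in $\fr$. Since $\fb\ne0$, there is a $\fb$-chain $Y_0,Y_1$, and $(*)$ gives $\dim W'\Ge1$.

Let $c\Ge2$. Then $\fm_i^c\ne0$ for some $i$. In characteristic zero, $\fm_i^c$ is spanned by $c$-th powers, so $a^c\ne0$ for some $a\in\fm_i$. Lift $\fh_i\otimes a$ to an irreducible $H$-submodule of $\fn$. Choose a subalgebra $\fs\subset\fh_i$ isomorphic to $\mathfrak{sl}_2$, and let $\fb$ be the part of the lift lying over $\fs\otimes a$. The iterated commutators of $c$ elements of $\fb$ span an $\fs$-submodule of $\fb^c\cap\fn$ that maps onto $\fs\otimes a^c\cong\fs$. By complete reducibility, $\fb^c$ contains a copy of $\fs$.

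Refine our decomposition into irreducible $\fs$-modules and apply Lemma~\ref{lem:cycle} with $\nu=2$. By $(*)$, we can delete one member of the cycle $Y_0,\ldots,Y_c$ so that the other $c$ members lie in $W'$. These split into $\lfloor c/2\rfloor$ pairs of cyclic neighbors, with one member left over if $c$ is odd. Each pair has total dimension at least $4$. Thus,
$$
\dim W'\Ge4\lfloor c/2\rfloor+\big(c-2\lfloor c/2\rfloor\big)=c+2\lfloor c/2\rfloor,
$$
as required.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $G$ be a reductive LDAG defined over $\K$, with reductive hull $H$, and let
$$
\rho\colon G\to\GL(V),\quad V\ne0,
$$
be any faithful representation defined over $\K$. Set $L=\overline{\rho(G)}$ and $\delta=\dim V-\mu(G)$. Then:
\begin{enumerate}
\item\label{main1} The Loewy length $\ell$ of $V$ is at most $\delta+1$. More precisely, one can discard $\ell-1$ composition factors of $V$ over $\K$ so that the direct sum of the others is faithful.
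\item\label{main2} The class $c$ of $\Ru(L)$ satisfies $c+2\lfloor c/2\rfloor\Le\delta$.
\item\label{main3} Over $\U$, we have $L\cong H[A,E]$ for an admissible pair $(A,E)$, which is unique up to isomorphism and automorphisms of $H$. Every admissible pair arises from a faithful representation over $\U$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement~\eqref{main3} is Theorem~\ref{classification}. Identify $G$ with $\rho(G)$ and use the notation of Section~\ref{sec:prep}. Statement~\eqref{main2} follows from Lemma~\ref{lem:class} and~\eqref{eq:excess}.

We will prove statement~\eqref{main1}. Let $\Sigma$ be the set of pairs $(k,I)$ with $V_k(I)\ne0$. By Lemma~\ref{lem:support}\eqref{supp1}, $V$ has at least $|\Sigma|$ composition factors over $\K$. It suffices to show that
\begin{equation}\label{eq:count}
|\Sigma|\Ge q+\ell-1.
\end{equation}
Indeed, $W'$ then consists of at least $\ell-1$ factors, and \eqref{eq:excess} gives $\ell-1\Le\delta$.

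By Theorems~\ref{classification} and~\ref{Levi}, we may identify $\fn$ with $\fn(A,E)$, compatibly with the action of $H$. Set $\fn_0=\fn(\varnothing)$ and $\fn_j=\fn(\{j\})$ for $1\Le j\Le q$. Theorem~\ref{classification}\eqref{class3} and Lemma~\ref{lem:support}\eqref{supp2} give
$$
\fn=\fn_0\oplus\fn_1\oplus\ldots\oplus\fn_q.
$$
Distinct summands commute, because $E$ is central in~\eqref{eq:n} and each ideal $\fh_i\otimes\fm_i$ lies in a single $\fn_j$.

For $x\in\fn$, let $\bar x$ be the operator of degree one induced by $x$ on $\bigoplus_kV_k$. If $x$ and $x'$ commute, so do $\bar x$ and $\bar x'$. If $x\in\fn_j$, then $\bar x$ commutes with $p_i$ for all $i\ne j$. Call the operators $\bar x$, $x\in\fn_0$, operators of \emph{type} $0$. For $j\Ge1$, the operators of \emph{type} $j$ are
$$
\epsilon'\,\bar x\,\epsilon,\qquad x\in\fn_j,\quad \epsilon,\epsilon'\in\{p_j,1-p_j\}.
$$
They have the following properties.
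\begin{itemize}
\item[(a)] Operators of different types commute.
\item[(b)] An operator of type $j$ sends a vector with support $I$ either to zero or to a vector whose support agrees with $I$ outside $j$.
\end{itemize}
Every $\bar x$ is a sum of such operators, and $\fn^{\ell-1}V\ne0$. Hence, there are non-zero vectors
$$
v_k\in V_k(I_k),\quad 0\Le k\Le\ell-1,
$$
such that $v_k=y_kv_{k-1}$ for $k\Ge1$, where each $y_k$ is an operator of some type. This gives $\ell$ elements $(k,I_k)$ of $\Sigma$. Let $J$ be the set of all $j$ such that $\{j\}$ occurs among the $I_k$. The modules $W_j$ with $j\notin J$ give $q-|J|$ further elements of $\Sigma$. If $|J|\Le1$, then \eqref{eq:count} follows. Otherwise, we need $|J|-1$ more elements.

List the indices $k$ with $|I_k|=1$ in increasing order. At least $|J|-1$ pairs $a<b$ of neighbors in this list have $I_a\ne I_b$. Fix such a pair, say with $I_a=\{i\}$ and $I_b=\{j\}$. By~(b), both types $i$ and $j$ occur among $y_{a+1},\ldots,y_b$. Let $w$ be obtained from $v_a$ by applying only those of these operators that have type $i$, in their original order. By~(a), the remaining operators send $w$ to $v_b$, so $w\ne0$. By~(b), the support of $w$ agrees with $I_a$ outside $i$ and with $I_b$ at $i$. It is therefore empty. In the same way, the operators of type $j$ send $v_a$ to a non-zero vector $w'$ with support $\{i,j\}$. The degrees of $w$ and $w'$ lie strictly between $a$ and $b$.

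For $a<k<b$, we have $|I_k|\ne1$, and $|I_k|$ changes by at most one at each step. So, either all these $I_k$ are empty or all of them have at least two elements. In the first case $w'$, and in the second case $w$, gives an element $(k,I)\in\Sigma$ with
$$
a<k<b,\quad I\ne I_k,\quad |I|\ne1.
$$
It has not been counted before. Different pairs $a<b$ give different elements, because the open intervals $(a,b)$ are disjoint. This proves~\eqref{eq:count}.
\end{proof}

For $\delta=0$, we obtain $\ell=1$ and $L\cong H$, which is \cite[Theorem~4.7]{MO}. The same conclusion now holds under a weaker hypothesis that does not involve the dimension.

\begin{corollary}
Let $\rho\colon G\to\GL(V)$ be a faithful representation of a reductive LDAG. Suppose that the direct sum of the composition factors of $V$ ceases to be faithful when any one of them is discarded. Then $\rho$ is completely reducible and $\overline{\rho(G)}$ is the reductive hull of $G$. In particular, this holds for every faithful representation with the least possible number of composition factors.
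\end{corollary}

\begin{remark}
The proof in \cite{MO} handles a disconnected group by restricting to $G^\circ$. This restriction need not have minimal dimension for $G^\circ$, as the group $\mathbf O_2$ shows. The argument above makes no such reduction.
\end{remark}

\begin{corollary}\label{cor:order}
In Theorem~\ref{main}, suppose that $H^\circ$ is semisimple. Then the entries of $\rho(g)$ are differential polynomial functions of $g\in G\subset H$ of order at most
$$
c\Le\frac{\dim V-\mu(G)+1}{2}.
$$
\end{corollary}
\begin{proof}
We have $E_s=0$ for all $s$ and $\fm_i^{c+1}=0$ for all $i$. By Proposition~\ref{jets}, the homomorphism $\psi\colon L_s\to L$ in the proof of Theorem~\ref{classification} factors through $L_c$. So, $\rho$ is the composition of $\tau_c$ and an algebraic homomorphism. Finally, $2c-1\Le c+2\lfloor c/2\rfloor\Le\delta$.
\end{proof}

We will now show that the bounds of Theorem~\ref{main} cannot be improved. Set $D_c=\U[t]/(t^{c+1})$. For a split connected reductive group $H$ over $\mathbb Q$, consider the homomorphism
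$$
H(\U)\to H(D_c),\quad g\mapsto g(t)=\sum_{k=0}^c\partial_1^k(g)\,\frac{t^k}{k!}.
$$
Its image is Zariski dense. Indeed, the analogous maps for $\Ga$ and $\Gm$ have dense images because a non-zero differential polynomial does not vanish identically on $\U$, and the general case follows by using the big cell. The representations in the next two examples are defined over $\mathbb Q$.

\begin{example}\label{ex:Gm}
Let $g\in\Gm$ act on $V=D_{\ell-1}$ as multiplication by $g(t)$. The Zariski closure is the group of units of $D_{\ell-1}$, so the submodules are the ideals and the Loewy length is $\ell$. Since $\mu(\Gm)=1$, we have $\ell=\delta+1$.
\end{example}

\begin{example}\label{ex:PGL2}
Let $G=\PGL_2(\U)$, so that $\mu(G)=3$. Let $V$ be the space of $2\times2$ matrices $X(t)$ over $D_c$ with $X(t)^{T}=X(-t)$. The coefficient of $t^k$ in $X(t)$ is symmetric for even $k$ and skew-symmetric for odd $k$. Hence,
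$$
\dim V=3\big(\lfloor c/2\rfloor+1\big)+\lceil c/2\rceil=3+c+2\lfloor c/2\rfloor.
$$
The group $\PGL_2(D_c)=\SL_2(D_c)/\{\pm1\}$ acts on $V$ by
$$
X(t)\mapsto g(t)\,X(t)\,g(-t)^{T}.
$$
Looking at constant terms, we see that the kernel lies in the unipotent radical. Its Lie algebra is $\mathfrak{sl}_2\otimes I$ for an ideal $I\subset D_c$. The element $x\otimes t^c$ sends the identity matrix to $t^c\big(x+(-1)^cx^{T}\big)$, which is non-zero if $x$ is non-zero and strictly upper triangular. So, $I=0$ and the action is faithful. We obtain a faithful representation of $G$ with closure $\PGL_2(D_c)$. Its unipotent radical has class $c$, and $\delta=c+2\lfloor c/2\rfloor$. For $c=1$, compare \cite[Remark~4.9]{MO}.
\end{example}

\subsection{Zariski closures of simple LDAGs}
Let $\K=\U$, and let $G$ be a Zariski dense differential algebraic subgroup of a connected simple LAG $H$ (a finite center is allowed). By Theorem~\ref{classification}, the closures of $G$ are the groups $H(A)$, where $A$ is a finite-dimensional local algebra with at most $d_1$ generators. If $d_1=0$, the only closure is $H$. Suppose that $d_1\Ge1$. For $c\Ge1$, let $\mu_c(G)$ be the least dimension of a faithful representation of $G$ in which the unipotent radical of the closure has class $c$.

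\begin{theorem}\label{thm:simple}
For every $c\Ge1$, we have:
\begin{enumerate}
\item\label{simple1} If $H$ is $\SL_n$, $\mathbf{Sp}_{2n}$, $\mathbf{SO}_n$ $(n\Ge5)$, or simply connected of type $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_6$, or $\mathsf E_7$, then
$$\mu_c(G)=(c+1)\nu,$$
where $\nu=n,\ 2n,\ n,\ 7,\ 26,\ 27,\ 56$, respectively.
\item\label{simple2} If $H$ is adjoint of type $\mathsf A$, $\mathsf D$, or $\mathsf E$ and has rank at least two, then
$$\mu_c(G)=c\dim H+1.$$
\item\label{simple3} If $H=\PGL_2$, then $\mu_c(G)=3+c+2\lfloor c/2\rfloor$.
\end{enumerate}
\end{theorem}
\begin{proof}
The pair $(D_c,0)$ is admissible, so every faithful algebraic representation of $H(D_c)$ gives an upper bound for $\mu_c(G)$. Statement~\eqref{simple3} thus follows from Example~\ref{ex:PGL2} and Theorem~\ref{main}\eqref{main2}. For the lower bounds in the other statements, let $V$ be a faithful representation with closure $H(A)$ whose unipotent radical has class $c$. Choose $a$ in the maximal ideal of $A$ with $a^c\ne0$, and set $\fb=\fh\otimes a\subset\mathfrak{gl}(V)$. Then $\fh\otimes a^c\subset\fb^c$.

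In statement~\eqref{simple1}, $\nu$ is the least dimension of a non-trivial $H$-module, and there is a faithful module $M$ of this dimension. The group $H(D_c)$ acts faithfully on $M\otimes D_c$, which gives the upper bound. In each case, $2\nu\Le\dim H+1$. Apply Lemma~\ref{lem:cycle} to $\fs=\fh$ and a decomposition of the spaces $V_k$ into irreducible modules. The members of the resulting chain are distinct, because their degrees increase. Adding the $c+1$ inequalities of the lemma, we obtain $\dim V\Ge(c+1)\nu$.

In statement~\eqref{simple2}, the upper bound comes from the faithful action of $H(D_c)$ on $(\fh\otimes tD_c)\oplus\U$ given by
$$
g\cdot(x,\lambda)=\Big(\Ad(g)x-\lambda\,t\frac{dg}{dt}\,g^{-1},\ \lambda\Big).
$$
For the lower bound, recall that every non-trivial irreducible $H$-module has dimension at least $\dim H$. Indeed, all roots are among its weights and, unless it is the adjoint module, the Weyl orbit of the highest weight supplies at least $\operatorname{rank}H$ further weights. Consider the $H$-modules
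$$
M_k=\fb^kV/\fb^{k+1}V,\quad 0\Le k\Le b,
$$
where $b\Ge c$ is the largest index with $\fb^bV\ne0$. They are all non-zero, so it suffices to show that at least $c$ of them are non-trivial. For $x\in\fh$, let $\bar x\colon M_k\to M_{k+1}$ be induced by $x\otimes a$.

Suppose that $M_k$ is trivial and $0<k<b$. The elements $y\in\fh$ such that $\bar x\bar yM_{k-1}=0$ for all $x\in\fh$ form an ideal. It is proper because $M_{k+1}\ne0$, so it is zero. Let $y$ be a root vector for a root $\alpha$. There is a weight vector $v\in M_{k-1}$ such that the map $x\mapsto\bar x\bar yv$ is non-zero. Since $\bar yv$ is invariant, $v$ has weight $-\alpha$, and this map is $H$-equivariant, hence injective. As the rank is at least two, the Cartan subalgebra contains $x\ne0$ with $\alpha(x)=0$. The vector $\bar xv\in M_k$ has weight $-\alpha$, so it vanishes. Then $\bar x\bar yv=\bar y\bar xv=0$, a contradiction.

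Thus, $M_1,\ldots,M_{b-1}$ are non-trivial, which is enough if $b>c$. If $b=c$, the action of $\fh\otimes a^c$ induces a non-zero homomorphism $\fh\otimes M_0\to M_c$, so one of $M_0$ and $M_c$ is non-trivial as well.
\end{proof}

If $d_1=1$, which is automatic here for one derivation, the closures of $G$ are the groups $H(D_c)$, $c\Ge0$. For the groups in Theorem~\ref{thm:simple}, we therefore know all closures in all dimensions: for $c\Ge1$, the group $H(D_c)$ occurs in dimension $n$ if and only if $n\Ge\mu_c(G)$.

\section{Non-reductive groups}\label{sec:general}
For an arbitrary LDAG $G$, the quotient $\Ru(\overline G)\big/\overline{\Ru(G)}$ measures how much the unipotent radical grows when we pass to the Zariski closure. Statements~\eqref{main2} and~\eqref{main3} of Theorem~\ref{main} extend as follows.

\begin{theorem}\label{thm:general}
Let $G\subset\GL(V)$ be any LDAG defined over $\K$, and let $H$ be the reductive hull of $G/\Ru(G)$. Then
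$$
\overline G\big/\overline{\Ru(G)}\cong H[A,E]
$$
for a pair $(A,E)$ admissible for $G/\Ru(G)$, and the class $c$ of $\Ru(\overline G)\big/\overline{\Ru(G)}$ satisfies
$$
c+2\lfloor c/2\rfloor\Le\dim V-\mu(G).
$$
\end{theorem}
\begin{proof}
By~\eqref{eq:Ru}, the image of $G$ in $\overline G\big/\overline{\Ru(G)}$ is a dense reductive LDAG isomorphic to $G/\Ru(G)$. The first statement now follows from Theorem~\ref{classification}, and the second from Lemma~\ref{lem:class} and~\eqref{eq:excess}.
\end{proof}

In contrast, the uniqueness of the closure in minimal dimension does not extend to non-reductive groups.

\begin{example}
Let $G=\Ga^3$. Every representation of $G$ factors through a vector group of jets, so the closure of its image is commutative and unipotent. Such a subgroup of $\GL_3$ has dimension at most $2$. It cannot contain a copy of $G$, which has differential dimension $3$. Hence, the faithful four-dimensional representations
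$$
(x,y,z)\mapsto\begin{pmatrix}1&0&x&y\\0&1&z&0\\0&0&1&0\\0&0&0&1\end{pmatrix}
\quad\text{and}\quad
(x,y,z)\mapsto\begin{pmatrix}1&0&x&y\\0&1&z&\partial_1x\\0&0&1&0\\0&0&0&1\end{pmatrix}
$$
both have minimal dimension. Their Zariski closures are $\Ga^3$ and $\Ga^4$.
\end{example}

\end{document}
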